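\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\wed}{w.d.}
\DeclareMathOperator{\pd}{p.d.}
\DeclareMathOperator{\Fdim}{F.dim}
\DeclareMathOperator{\wFdim}{w.F.dim}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Weak and projective dimension]{Weak Dimension, Projective Dimension and a Descending Chain Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Weak dimension, Projective dimension, Perfect ring, Mittag-Leffler module, Finitistic dimension, Noetherian ring}
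\subjclass[2020]{Primary 16E10. Secondary 16D40, 16L30, 16P40}

\begin{abstract}
Let $R$ be a right and left noetherian ring and $n\ge0$. We show that the following conditions are equivalent: $(i)$~Right $R$-modules of weak dimension $\le n$ have projective dimension $\le n$. $(ii)$~The same holds for countably generated modules. $(iii)$~Every descending chain of finitely generated left $R$-modules with zero intersection has a term $X$ such that $\Ext^n_R(X,N)=0$ for all modules $N$ of injective dimension $\le n$. If $R$ is fully bounded or satisfies the Auslander condition, they are also equivalent to: $(iv)$~The last term of every minimal injective resolution of length $n$ of a left $R$-module has essential socle. A similar chain condition works for every left coherent ring whose right ideals are countably generated. For these rings, this extends to all dimensions Bass's Theorem~P (the case $n=0$) and the study of the case $n=1$ by Fuchs and Salce and by Facchini and Nazemian.
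\end{abstract}

\maketitle

\section{Introduction}

In \cite{FN}, Facchini and Nazemian showed that eight homological conditions are equivalent for a right and left Ore ring $R$ whose classical ring of quotients $Q$ satisfies $\Fdim(Q_Q)=0$. One of them is $\cF_1=\cP_1$, where $\cF_n$ and $\cP_n$ are the classes of right $R$-modules of weak dimension $\le n$ and of projective dimension $\le n$. Their theorem does not say which rings satisfy these conditions. Our purpose is to determine when $\cF_n=\cP_n$, for an arbitrary $n$ and with no reference to a ring of quotients. We do this for every left coherent ring whose right ideals are countably generated. In particular, we do it for all noetherian rings and all countable coherent rings. The answer is a descending chain condition on left modules.

The problem goes back to Bass \cite{Bass}. By his Theorem~P, $\cF_0=\cP_0$ if and only if $R$ has the descending chain condition on principal left ideals, if and only if nonzero left modules have nonzero socle and $R$ has no infinite set of orthogonal idempotents. Raynaud and Gruson \cite{RG}, completing the work of Bass in \cite{Bass2}, proved that the finitistic dimension of a commutative noetherian ring is its Krull dimension $d$, and that $\cF_d=\cP_d$ when $d$ is finite. For noncommutative noetherian rings, there are upper bounds for the projective dimension of flat modules in terms of Krull dimension \cite{GJ} and of dualizing complexes \cite{Jor}. The exact value can depend on the continuum hypothesis, even over $\mathbb R[x,y,z]$ \cite{Os}. Dimension one was taken up again when Bazzoni and Salce \cite{BS} introduced almost perfect domains. Fuchs and Salce \cite[Theorem~7.1]{FS} proved that an order in a commutative perfect ring satisfies $\cF_1=\cP_1$ exactly when it is almost perfect, and Fuchs and Olberding \cite{FO} studied commutative analogues of higher dimension. The paper \cite{FN} carries the homological conditions of \cite{FS} over to noncommutative rings, but not the two ring-theoretic ones.

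\medskip

Call a finitely generated left module $X$ over a noetherian ring {\em $n$-null} if $\Ext^n_R(X,N)=0$ for all $N$ of injective dimension $\le n$. We show in Theorem~\ref{main} that, for every right and left noetherian ring $R$ and every $n\ge0$, the following conditions are equivalent:

$(i)$ $\cF_n=\cP_n$.

$(ii)$ Countably generated modules in $\cF_n$ belong to $\cP_n$.

$(iii)$ The $n$-th cosyzygies of right $R$-modules belong to $\cF_n^\perp$.

$(iv)$ Flat $n$-th syzygies of right $R$-modules are Mittag-Leffler.

$(v)$ Every descending chain of finitely generated left $R$-modules with zero intersection has an $n$-null term.

\medskip

If $R$ is left fully bounded (for instance, a PI ring), or satisfies the Auslander condition, they are also equivalent to:

$(vi)$ For every left $R$-module of injective dimension $n$, the last term of the minimal injective resolution has essential socle.

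$(vii)$ Finitely generated left $R$-modules with zero socle are $n$-null.

\medskip

Only the zero module is $0$-null, so that $(v)$ and $(vi)$ reduce for $n=0$ to the chain condition and the socle condition of Theorem~P. For $n=1$, condition $(iii)$ is the condition of \cite{FN} that quotients of injective modules be weak-injective. Under the Auslander condition the criterion becomes explicit: $\cF_n=\cP_n$ if and only if finitely generated left modules of grade $\ge n$ are artinian. The theorem also decides when the finitistic projective and weak dimensions of a noetherian ring agree, and it gives an extension of the theorem of Raynaud and Gruson to module-finite algebras (Corollaries~\ref{findim} and~\ref{algebra}).

We do not obtain a characterization for arbitrary rings: the chain condition is not sufficient without some hypothesis on the right (Example~\ref{jat}). Moreover, although $(vii)\Rightarrow(i)\Rightarrow(vi)$ for every noetherian ring, we do not know whether these two implications can always be reversed.

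\medskip

We add hypotheses on $R$ as we proceed. In Section~\ref{any} the ring is arbitrary. There we attach a content to elements of $\Tor_n$, as Ohm and Rush \cite{OR} did for elements of modules, and we show that the existence of contents characterizes $\cF_1=\cP_1$ for all the rings considered in \cite{FN}. In Section~\ref{countable}, right ideals are countably generated, and the same characterization holds for every $n$. The passage to countable subcomplexes used there is a form of Kaplansky's d\'evissage; see \cite{RG} and \cite{HS} for earlier applications to finitistic dimensions. In Section~\ref{coherent}, $R$ is left coherent, and Chase's theorem on products \cite{Chase} turns the existence of contents into a chain condition. In Section~\ref{noeth}, $R$ is noetherian.

\smallskip

Rings have an identity, and $n$ is a non-negative integer. We write $\Fdim(R_R)$ and $\wFdim(R_R)$ for the suprema of the finite projective dimensions and of the finite weak dimensions of right $R$-modules. Syzygies are taken in free resolutions. The class $\cF_n^\perp$ consists of the right modules $N$ with $\Ext^1_R(M,N)=0$ for all $M\in\cF_n$, and $M^+:=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. Descending chains are indexed by the natural numbers. Unadorned tensor products are over $R$.

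\section{Arbitrary rings, and contents of elements of $\Tor_n$}\label{any}

{\em Throughout this section, $R$ is an arbitrary ring.} For $M\in\cF_n$ and a left $R$-module $X$, set $T_M(X):=\Tor_n^R(M,X)$. We collect the basic properties.

\begin{itemize}
\item[(1)] The functor $T_M$ is left exact and commutes with direct limits. For $Y\subseteq X$, we view $T_M(Y)$ as a subgroup of $T_M(X)$, and we call $Y$ a {\em support} of $z\in T_M(X)$ if $z\in T_M(Y)$, that is, if $z$ vanishes in $T_M(X/Y)$.

\item[(2)] Every support of $z$ contains a finitely generated support. The intersection of two supports $Y,Z$ is a support, because $X/(Y\cap Z)$ embeds in $X/Y\oplus X/Z$. If $z$ has a least support, we call it the {\em content} of $z$. It is finitely generated. We say that $M$ {\em has $n$-contents} if every element of every $T_M(X)$ has a content.

\item[(3)] For $n=0$, this applies to elements of $K\otimes X$ with $K$ flat. If $K=R^{(I)}$, the content of an element of $K\otimes X=X^{(I)}$ is generated by its coordinates.

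\item[(4)] We call a complex of right $R$-modules
$$C\colon\quad 0\to C_n\to C_{n-1}\to\cdots\to C_0\to0$$
with differential $d$ {\em standard} if it is exact in positive degrees, $C_n$ is flat, and $C_i$ is free with a fixed basis for $i<n$. The modules in $\cF_n$ are precisely the modules $M=H_0(C)$ with $C$ standard, and $M\in\cP_n$ if and only if $C_n$ is projective. With $C_{-1}=0$, we have
$$T_M(X)=\ker(C_n\otimes X\to C_{n-1}\otimes X).$$
Since $C_{n-1}$ is flat, $T_M(Y)=T_M(X)\cap(C_n\otimes Y)$ for $Y\subseteq X$. Thus an element of $T_M(X)$ has the same supports in $T_M(X)$ and in $C_n\otimes X$.

\item[(5)] A flat right module $K$ is Mittag-Leffler if and only if every element of $K\otimes F$ has a content for every finitely generated free left module $F$ \cite[II.2.1.8]{RG}. Projective modules and pure submodules of Mittag-Leffler modules are Mittag-Leffler. Every countable subset of a Mittag-Leffler module lies in a countably generated pure submodule, and countably generated flat Mittag-Leffler modules are projective \cite[II.2.2.1 and II.2.2.2]{RG}. See also \cite[Chapter~3]{GT}.
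\end{itemize}

\begin{lemma}\label{ML}
Let $C$ be a standard complex and $M=H_0(C)$. The following conditions are equivalent:

{\rm (a)} $C_n$ is Mittag-Leffler.

{\rm (b)} $M$ has $n$-contents.

{\rm (c)} For every finitely presented left module $X$, every element of $T_M(X)$ has a content.

In particular, modules in $\cP_n$ have $n$-contents.
\end{lemma}

\begin{proof}
(a)${}\Rightarrow{}$(b) Let $z\in T_M(X)\subseteq C_n\otimes X$. By (2), we may suppose that $X=F/L$ with $F$ finitely generated free. Lift $z$ to $w\in C_n\otimes F$, and let $W$ be the content of $w$. For $L\subseteq Y\subseteq F$, the submodule $Y/L$ supports $z$ if and only if $w$ vanishes in $C_n\otimes F/Y$, that is, if and only if $W\subseteq Y$. Hence $(W+L)/L$ is the content of $z$.

(b)${}\Rightarrow{}$(c) is clear.

(c)${}\Rightarrow{}$(a) Let $F$ be finitely generated free and $w\in C_n\otimes F$. Let $L$ be the content of the image of $w$ in $C_{n-1}\otimes F$. Every support of $w$ contains $L$. The module $F/L$ is finitely presented, and the image $z$ of $w$ in $C_n\otimes F/L$ lies in $T_M(F/L)$. If $W/L$ is the content of $z$, then $W$ is the content of $w$.
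\end{proof}

\begin{lemma}\label{seq}
Let $C$ be a standard complex with $C_n$ countably presented, and $M=H_0(C)$. Suppose that $T_M(\bigcap_jX_j)=\bigcap_jT_M(X_j)$ for every descending chain of finitely generated submodules $X_j$ of a finitely presented left module. Then $M\in\cP_n$.
\end{lemma}

\begin{proof}
By Lazard's theorem, $C_n$ is the direct limit of a sequence $G_0\to G_1\to\cdots$ of finitely generated free modules. Let $X$ be finitely presented and $z\in T_M(X)$. We may suppose that $z$ comes from some $z_0\in G_0\otimes X$. Let $X_j$ be the content of the image $z_j$ of $z_0$ in $G_j\otimes X$. The $X_j$ form a descending chain of finitely generated supports of $z$. If $Y$ is any support of $z$, then some $z_j$ vanishes in $G_j\otimes X/Y$, so that $X_j\subseteq Y$. By hypothesis, $\bigcap_jX_j$ is a support of $z$, hence it is the least one. By Lemma~\ref{ML}, $C_n$ is Mittag-Leffler, and so it is projective by (5).
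\end{proof}

Uncountably generated flat Mittag-Leffler modules need not be projective. The next lemma overcomes this by using the Mittag-Leffler property for all of $\cF_n$ at once. We call a subcomplex $C'$ of a standard complex $C$ {\em admissible} if $C'_i$ is generated by a subset of the basis of $C_i$ for $i<n$, and $C/C'$ is standard. In that case $C_n/C_n'$ is flat, so that $C'_n$ is pure in $C_n$.

\begin{lemma}\label{dev}
Suppose that all modules in $\cF_n$ have $n$-contents, and that every standard complex $C$ with $C_n\ne0$ has an admissible subcomplex $C'$ with $C'_n$ nonzero and countably generated. Then $\cF_n=\cP_n$.
\end{lemma}

\begin{proof}
Let $C$ be standard. We construct a continuous chain of admissible subcomplexes $C^\alpha$, beginning with $C^0=0$. If $C^\alpha_n\ne C_n$, apply the second hypothesis to $C/C^\alpha$, and let $C^{\alpha+1}$ be the inverse image of the subcomplex so obtained. At a limit ordinal $\alpha$, the union $C^\alpha$ is admissible, because $C/C^\alpha$ is the direct limit of the complexes $C/C^\beta$, $\beta<\alpha$, and direct limits preserve exactness and flatness. Eventually $C^\alpha_n=C_n$.

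Each $C_n/C_n^\alpha$ is the term of degree $n$ of a standard complex, so it is Mittag-Leffler by Lemma~\ref{ML}. Its countably generated pure submodule $C_n^{\alpha+1}/C_n^\alpha$ is therefore projective by (5). Hence $C_n\cong\bigoplus_\alpha C_n^{\alpha+1}/C_n^\alpha$ is projective.
\end{proof}

As a first application, the existence of $1$-contents can be added to the eight conditions of \cite{FN}.

\begin{proposition}\label{ore}
Let $R$ be a subring of a ring $Q$ such that ${}_RQ$ is flat and $\Fdim(Q_Q)=0$. Then $\cF_1=\cP_1$ if and only if all modules in $\cF_1$ have $1$-contents.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma~\ref{ML}. Assume that it holds, and let $d\colon C_1\to C_0$ be a standard complex with $C_1\ne0$. Then $C_1$ is Mittag-Leffler. The $Q$-module $H_0(C)\otimes Q$ has weak dimension $\le1$. Since $Q$ is right perfect \cite[Theorem~6.3]{Bass} and $\Fdim(Q_Q)=0$, it is projective. Thus $d\otimes Q$ has a $Q$-linear left inverse~$\rho$.

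Starting from a nonzero element of $C_1$ and using (5), enlarge alternately a countably generated pure submodule of $C_1$ and a countable subset of the basis of $C_0$. After $\omega$ steps, we get a nonzero countably generated pure submodule $C_1'$ of $C_1$ and a submodule $C_0'$ generated by basis elements such that
$$d(C_1')\subseteq C_0'\qquad\text{and}\qquad\rho(C_0'\otimes Q)\subseteq C_1'\otimes Q.$$
Then $\rho$ induces a left inverse of $(C_1/C_1')\otimes Q\to(C_0/C_0')\otimes Q$. The flat module $C_1/C_1'$ embeds in $(C_1/C_1')\otimes Q$, so $C_1/C_1'\to C_0/C_0'$ is injective. Hence $C'$ is admissible, and Lemma~\ref{dev} applies.
\end{proof}

The following proposition shows that the problem of deciding whether $\cF_n=\cP_n$ includes that of computing finitistic dimensions. For $n=0$, it gives a reason for the hypothesis $\Fdim(Q_Q)=0$ in \cite{FN}.

\begin{proposition}\label{poly}
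The polynomial ring $R[x]$ satisfies $\cF_{n+1}=\cP_{n+1}$ if and only if $\Fdim(R_R)\le n$.
\end{proposition}

\begin{proof}
Suppose $\Fdim(R_R)\le n$. By a theorem of Jensen \cite[Proposition~6]{Jensen}, flat right $R$-modules then have finite projective dimension. Thus an $R[x]$-module $L$ of finite weak dimension has projective dimension $\le n$ over $R$. The exact sequence $0\to L[x]\to L[x]\to L\to0$ gives $\pd_{R[x]}L\le n+1$.

Now suppose $\Fdim(R_R)>n$, and take $M_R$ with $\pd M=n+1$. If $\wed M\le n$, let $x$ act on $M$ as zero. By change of rings, $M$ has weak dimension $\le n+1$ and projective dimension $n+2$ over $R[x]$. If $\wed M=n+1$, choose $X$ with $\Tor^R_{n+1}(M,X)\ne0$ and set $L:=M[x,x^{-1}]$. Then $L$ has weak dimension $\le n+1$ over $R[x]$, and $x$ acts bijectively on
$$\Tor^{R[x]}_{n+1}(L,X[x])\cong\Tor^R_{n+1}(M,X)[x,x^{-1}]\ne0.$$
Every element of this group is therefore supported by all the submodules $x^jX[x]$, whose intersection is zero. So $L$ does not have $(n+1)$-contents, and $\pd_{R[x]}L>n+1$ by Lemma~\ref{ML}.
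\end{proof}

Taking for $R$ a finite-dimensional algebra of large finite global dimension, we see that a noncommutative noetherian ring of Krull dimension one can have $\cF_n\ne\cP_n$ for any prescribed $n$.

\section{Countably generated right ideals}\label{countable}

{\em Throughout this section, every right ideal of $R$ is countably generated.} This is so if $R$ is right noetherian or countable. We have:

\begin{itemize}
\item[(6)] Submodules of countably generated right modules are countably generated. Hence a countably generated right module is countably presented, and is the direct limit of a sequence of finitely presented modules.
\end{itemize}

A subcomplex $C'$ of a standard complex $C$ will be called {\em closed} if, for $0\le i<n$, the module $C'_i$ is generated by a subset of the basis of $C_i$ and
$$C_i'\cap d(C_{i+1})=d(C'_{i+1}).$$

\begin{itemize}
\item[(7)] The union of a chain of closed subcomplexes is closed. If $C'$ is closed, then $C'$ and $C/C'$ are exact in positive degrees.

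[Proof of (7): The first assertion is clear. A cycle of $C'$ of positive degree is a boundary in $C$, hence in $C'$. If $x\in C_{i+1}$ and $dx\in C'_i$, then $dx=dx'$ for some $x'\in C'_{i+1}$, and the cycle $x-x'$ is a boundary.]
\end{itemize}

\begin{lemma}\label{closure}
Let $C$ be a standard complex, and let a countable subset of each $C_i$ be given. These subsets are contained in a closed subcomplex $C'$ with countably generated terms and with $C'_n$ flat. If $C_n$ is Mittag-Leffler, then $C'$ can be chosen admissible.
\end{lemma}

\begin{proof}
We define countably generated submodules $D^0_i\subseteq D_i^1\subseteq\cdots$ of $C_i$. Let $D_i^0$ be generated by the given subset. By (6), each $D^r_i\cap d(C_{i+1})$ is countably generated, so we can choose the $D^{r+1}_i$ in such a way that, for $0\le i<n$, the module $D^{r+1}_i$ is generated by basis elements and
$$d(D^r_{i+1})\subseteq D^{r+1}_i,\qquad D^r_i\cap d(C_{i+1})\subseteq d(D^{r+1}_{i+1}).$$
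We impose one more requirement in degree $n$. Write $D^r_n$ as the direct limit of a sequence of finitely presented modules $Y_j$. As $C_n$ is flat, each map $Y_j\to C_n$ factors through a map $G_j\to C_n$ with $G_j$ finitely generated free. We require that $D_n^{r+1}$ contain the images of all the $G_j$.

The modules $C'_i:=\bigcup_rD_i^r$ form a closed subcomplex. A map from a finitely presented module to $C'_n$ has its image in some $D_n^r$, so it factors through some $Y_j$, and then through $G_j\to C'_n$. Thus $C_n'$ is flat.

If $C_n$ is Mittag-Leffler, then by (5) we can enlarge each $D_n^{r+1}$ so that it is pure in $C_n$. Then $C'_n$ is pure, $C_n/C'_n$ is flat, and $C/C'$ is standard by (7).
\end{proof}

\begin{theorem}\label{test}
The following conditions are equivalent:

{\rm (a)} $\cF_n=\cP_n$.

{\rm (b)} Countably generated modules in $\cF_n$ belong to $\cP_n$.

{\rm (c)} All modules in $\cF_n$ have $n$-contents.

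{\rm (d)} $T_M(\bigcap_jX_j)=\bigcap_jT_M(X_j)$ for every $M\in\cF_n$ and every descending chain of finitely generated submodules $X_j$ of a finitely presented left module.
\end{theorem}

\begin{proof}
(a)${}\Rightarrow{}$(c) is in Lemma~\ref{ML}, and (c)${}\Rightarrow{}$(a) follows from Lemmas~\ref{ML}, \ref{dev} and~\ref{closure}.

(c)${}\Rightarrow{}$(d) If all the $X_j$ support $z$, their intersection contains the content of $z$.

(d)${}\Rightarrow{}$(b) By (6), a countably generated module in $\cF_n$ is $H_0(C)$ for a standard complex $C$ with $C_n$ countably presented. Apply Lemma~\ref{seq}.

(b)${}\Rightarrow{}$(c) Let $C$ be standard, and let $\mathcal K$ be the set of its closed subcomplexes $C'$ with countably generated terms and $C'_n$ flat. The set $\mathcal K$ is closed under unions of countable chains. Its members are standard by (7), so $C'_n$ is projective for every $C'\in\mathcal K$ by (b).

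Suppose that $C_n$ is not Mittag-Leffler, so that some $z\in C_n\otimes F$, with $F$ finitely generated free, has no content. By Lemma~\ref{closure}, $z\in C^0_n\otimes F$ for some $C^0\in\mathcal K$. Given $C^j\in\mathcal K$ containing $C^0$, let $W_j$ be the content of $z$ as an element of $C^j_n\otimes F$. It is a support of $z$ in $C_n\otimes F$, but not the least one. By (2), we can write $z=\sum_lk_l\otimes y_l$, with $k_l\in C_n$ and all the $y_l$ in a proper submodule of $W_j$. Choose $C^{j+1}\in\mathcal K$ containing $C^j$ and the $k_l$. Then $W_{j+1}\subsetneq W_j$.

Now $C^\omega:=\bigcup_jC^j$ belongs to $\mathcal K$, so $z$ has a content $W$ in $C^\omega_n\otimes F$, and $W\subseteq W_j$ for all $j$. But $z\in C_n^\omega\otimes W$ implies that $z\in C^j_n\otimes W$ for some $j$. Then $W_j\subseteq W\subseteq W_{j+1}$, a contradiction. Hence $C_n$ is Mittag-Leffler, and Lemma~\ref{ML} gives (c).
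\end{proof}

\begin{corollary}\label{findim}
Set $m:=\wFdim(R_R)$. Then $m\le\Fdim(R_R)\le m+1$. If $m$ is finite, then $\Fdim(R_R)=m$ if and only if the conditions of Theorem~\ref{test} hold for $n=m$.
\end{corollary}

\begin{proof}
The first inequality follows from Jensen's theorem quoted in the proof of Proposition~\ref{poly}. Let $m$ be finite. Then $\Tor^R_{m+1}(M,-)=0$ for every $M\in\cF_{m+1}$, so (c) holds trivially for $n=m+1$. Thus the modules of finite projective dimension form the class $\cF_m=\cF_{m+1}=\cP_{m+1}$. This gives the second inequality, and shows that $\Fdim(R_R)\le m$ exactly when $\cF_m=\cP_m$.
\end{proof}

\section{Left coherent rings}\label{coherent}

{\em Throughout this section, $R$ is left coherent.} We have:

\begin{itemize}
\item[(8)] Direct products of flat right modules are flat \cite[Theorem~2.1]{Chase}. Hence $\cF_n$ is closed under direct products, as well as under direct limits.

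\item[(9)] A finitely generated submodule $Y$ of a finitely presented left module has a resolution by finitely generated free modules. Hence $\Tor_n^R(-,Y)$ commutes with direct products.
\end{itemize}

By a {\em decreasing family} we mean a family $(X_\lambda)_{\lambda\in\Lambda}$ of finitely generated submodules of a finitely presented left module $X$, indexed by a directed set, with $X_\mu\subseteq X_\lambda$ for $\mu\ge\lambda$. Let $X_\infty$ be its intersection. We say that the family is {\em $n$-stationary} if there is an index $\lambda$ such that
$$T_M(X_\lambda)=T_M(X_\infty)\quad\text{for all }M\in\cF_n.$$
Taking $M=R$, we see that a descending chain is $0$-stationary if and only if it is stationary in the usual sense.

\begin{lemma}\label{product}
Let $(X_\lambda)_{\lambda\in\Lambda}$ be a decreasing family in $X$. For each $\lambda$, let $M_\lambda\in\cF_n$ and $z_\lambda\in T_{M_\lambda}(X_\lambda)$. There exist $M\in\cF_n$ and $z\in T_M(X)$ such that a finitely generated submodule of $X$ supports $z$ if and only if it supports $z_\mu$ for all sufficiently large $\mu$. In particular, every $X_\lambda$ supports $z$.
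\end{lemma}

\begin{proof}
Set $M:=\varinjlim_\lambda\prod_{\mu\ge\lambda}M_\mu$, the transition maps being the projections. Then $M\in\cF_n$ by (8). By (9), for finitely generated $Y\subseteq X$ there are isomorphisms
$$T_M(Y)\cong\varinjlim_\lambda\prod_{\mu\ge\lambda}T_{M_\mu}(Y),$$
compatible with inclusions. Let $z$ be the class of $(z_\mu)_\mu$.
\end{proof}

\begin{proposition}\label{stationary}
All modules in $\cF_n$ have $n$-contents if and only if all decreasing families are $n$-stationary.
\end{proposition}

\begin{proof}
Suppose that contents exist and that $(X_\lambda)$ is not $n$-stationary. For each $\lambda$, choose $M_\lambda\in\cF_n$ and $z_\lambda\in T_{M_\lambda}(X_\lambda)$ not supported by $X_\infty$. Let $z$ be given by Lemma~\ref{product}. Its content is finitely generated and is contained in every $X_\lambda$, hence in $X_\infty$. By the lemma it supports some $z_\mu$, a contradiction.

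Conversely, let $M\in\cF_n$ and $z\in T_M(X)$, with $X$ finitely presented. By (2), the finitely generated supports of $z$ form a decreasing family. If it is $n$-stationary, its intersection supports $z$, and is therefore the content of $z$. Conclude by Lemma~\ref{ML}.
\end{proof}

\begin{theorem}\label{chain}
Let $R$ be a left coherent ring whose right ideals are countably generated. The following conditions are equivalent:

{\rm (a)} $\cF_n=\cP_n$.

{\rm (b)} Every decreasing family is $n$-stationary.

{\rm (c)} Every descending chain of finitely generated submodules of a finitely presented left $R$-module is $n$-stationary.
\end{theorem}

\begin{proof}
(a)${}\Rightarrow{}$(b) follows from Lemma~\ref{ML} and Proposition~\ref{stationary}, and (b)${}\Rightarrow{}$(c) is trivial. Finally, (c) implies condition (d) of Theorem~\ref{test}, hence (a).
\end{proof}

\begin{example}\label{jat}
The implications (a)${}\Rightarrow{}$(b)${}\Rightarrow{}$(c) hold for every left coherent ring, but the hypothesis on right ideals cannot be dropped from (b)${}\Rightarrow{}$(a). Jategaonkar \cite{Jat} constructed a left noetherian domain of left global dimension $1$ and infinite right global dimension. Over this ring $\Tor_n$ vanishes for $n\ge2$. So, for these $n$, every decreasing family is $n$-stationary, although $\cF_n$ contains all right modules and $\cP_n$ does not.
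\end{example}

\section{Noetherian rings, and socles of last terms}\label{noeth}

{\em Throughout this section, $R$ is right and left noetherian.} We write $0\to N\to I^0(N)\to I^1(N)\to\cdots$ for the minimal injective resolution of a left module $N$. A finitely generated left module $X$ is {\em $n$-null} if $T_M(X)=0$ for all $M\in\cF_n$. By (10) below, this agrees with the definition in the Introduction.

\begin{itemize}
\item[(10)] $X$ is $n$-null if and only if $\Ext_R^n(X,N)=0$ for all left modules $N$ of injective dimension $\le n$.

[Proof of (10): For finitely generated $Y$ there are natural isomorphisms $\Ext^i_R(Y,M^+)\cong\Tor^R_i(M,Y)^+$ and $\Tor^R_i(N^+,Y)\cong\Ext_R^i(Y,N)^+$. For $i=n+1$, they show that $(-)^+$ sends $\cF_n$ into the class of left modules of injective dimension $\le n$, and that class into $\cF_n$. Now take $i=n$.]

\item[(11)] The class of $n$-null modules is closed under submodules and extensions, by (1). It contains the finitely generated submodules of left modules of weak dimension $<n$.

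\item[(12)] A decreasing family $(X_\lambda)$ is $n$-stationary if some $X_\lambda/X_\infty$ is $n$-null, again by (1). If $X_\infty=0$, the converse holds by definition.
\end{itemize}

\begin{lemma}\label{last}
The following conditions are equivalent for a finitely generated uniform left module $U$:

{\rm (a)} No nonzero submodule of $U$ is $n$-null.

{\rm (b)} $U$ embeds in $I^n(N)$ for some left module $N$ of injective dimension $n$.
\end{lemma}

\begin{proof}
(a)${}\Rightarrow{}$(b) The nonzero submodules $U_\lambda$ of $U$ form a decreasing family. Choose $M_\lambda\in\cF_n$ and $0\ne z_\lambda\in T_{M_\lambda}(U_\lambda)$. Lemma~\ref{product} gives $M\in\cF_n$ and $z\in T_M(U)$ supported by every $U_\lambda$, but not by the zero submodule. Set $N:=M^+$, which has injective dimension $\le n$. A character of $T_M(U)$ that does not vanish on $z$ is an element $\xi\in\Ext_R^n(U,N)$ whose restriction to every $U_\lambda$ is nonzero. Let $f\colon U\to I^n(N)$ represent $\xi$. Since $\xi$ restricts to zero on $\ker f$, the map $f$ is injective.

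(b)${}\Rightarrow{}$(a) Let $0\ne V\subseteq U\subseteq I^n(N)$. By (10), it suffices to show that the inclusion defines a nonzero element of $\Ext^n_R(V,N)$. This is clear if $n=0$. If $n\ge1$, a lifting $V\to I^{n-1}(N)$ of the inclusion would have a nonzero image meeting the kernel of $I^{n-1}(N)\to I^n(N)$ trivially. This is impossible, because that kernel is essential.
\end{proof}

We say that $R$ satisfies the {\em $n$-th socle condition} if $I^n(N)$ has essential socle for every left module $N$ of injective dimension $n$. Every nonzero left module has a finitely generated uniform submodule. So, by Lemma~\ref{last}:

\begin{itemize}
\item[(13)] The $n$-th socle condition holds if and only if every finitely generated uniform left module with zero socle has a nonzero $n$-null submodule.
\end{itemize}

For the next proposition, we recall some standard facts from \cite[Chapters~7--9]{GW}. Over a prime noetherian ring, finitely generated torsion-free modules embed in free modules of finite rank, and the ring has nonzero socle only if it is simple artinian. By Lenagan's theorem, an ideal of a noetherian ring that has finite length on the right has finite length on the left. If $R$ is left fully bounded, then its left primitive factor rings are artinian, finitely generated torsion left modules over its prime factor rings are unfaithful, and $R/\ann X$ embeds in a finite direct sum of copies of $X$ for every finitely generated left module $X$.

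\begin{proposition}\label{fbn}
If $R$ is left fully bounded, the following conditions are equivalent:

{\rm (a)} $R$ satisfies the $n$-th socle condition.

{\rm (b)} $R/P$ is $n$-null for every non-maximal prime ideal $P$.

{\rm (c)} Finitely generated left modules with zero socle are $n$-null.
\end{proposition}

\begin{proof}
(a)${}\Rightarrow{}$(b) The left module $R/P$ has zero socle. By (13), it has a nonzero $n$-null submodule $V$. Since $\ann V=P$, the module $R/P$ embeds in some $V^r$, and is $n$-null by (11).

(b)${}\Rightarrow{}$(c) Let $X\ne0$ be finitely generated with zero socle. By noetherian induction and (11), it is enough to find a nonzero $n$-null submodule $Y$ of $X$ such that $X/Y$ has zero socle. Let $P$ be maximal among the annihilators of nonzero submodules of $X$, and set $Y:=\{\,x\in X\mid Px=0\,\}$. The ideal $P$ is prime. It is not maximal, for otherwise $R/P$ would be artinian and $Y$ would have nonzero socle. All nonzero submodules of $Y$ are faithful over $R/P$, so $Y$ is torsion-free over $R/P$ and embeds in some $(R/P)^r$. Hence $Y$ is $n$-null.

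Suppose that $V/Y$ is a simple submodule of $X/Y$. Set $A:=\ann V$ and $P':=\ann(V/Y)$. Then $R/P'$ is artinian and $PP'\subseteq A$. Therefore the ideal $(P+A)/A$ of $R/A$ has finite length on the right, and so also on the left. But $R/A$ embeds in a finite direct sum of copies of $V$, so its left socle is zero. Hence $P\subseteq A$, that is, $V\subseteq Y$, a contradiction.

(c)${}\Rightarrow{}$(a) follows from (13).
\end{proof}

Recall that a finitely generated left module $X$ has {\em grade} $\ge n$ if $\Ext_R^i(X,R)=0$ for all $i<n$. The ring $R$ satisfies the {\em Auslander condition} if $\wed I^i({}_RR)\le i$ for all $i$; see \cite[Theorem~3.7]{FGR} for the equivalence with the usual definition by grades of submodules of Ext modules. Such a ring satisfies the hypothesis of the following proposition for every $n$.

\begin{proposition}\label{aus}
If $\wed I^i({}_RR)<n$ for all $i<n$, the following conditions are equivalent:

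{\rm (a)} $R$ satisfies the $n$-th socle condition.

{\rm (b)} Finitely generated left modules of grade $\ge n$ are artinian.

{\rm (c)} Finitely generated left modules with zero socle are $n$-null.
\end{proposition}

\begin{proof}
Set $J:=\bigoplus_{i<n}I^i({}_RR)$. A finitely generated module $X$ with $\Hom_R(X,J)=0$ has grade $\ge n$. Since $R$ is right noetherian, products of flat left modules are flat. So, by (11), finitely generated submodules of direct powers of $J$ are $n$-null.

We claim that a nonzero quotient $Y$ of a finitely generated module $X$ of grade $\ge n$ is never $n$-null. Take a resolution $F_\bullet\to X$ by finitely generated free modules and apply $(-)^*=\Hom_R(-,R)$. We get an exact sequence
$$0\to F_0^*\to F_1^*\to\cdots\to F_n^*\to M\to0,$$
which defines $M\in\cP_n$. The subgroup $T_M(Y)$ of $F_0^*\otimes Y=\Hom_R(F_0,Y)$ contains $\Hom_R(X,Y)\ne0$, which proves the claim.

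(a)${}\Rightarrow{}$(b) Let $X$ be finitely generated of grade $\ge n$. The image of a map $X\to J$ is $n$-null, so $\Hom_R(X,J)=0$ by the claim. As $J$ is injective, the same holds for every subquotient of $X$. Thus all subquotients of $X$ have grade $\ge n$, and the nonzero ones are not $n$-null. If $X$ were not artinian, its quotient by the largest artinian submodule would be nonzero with zero socle, and a uniform submodule of this quotient would contradict (13).

(b)${}\Rightarrow{}$(c) Let $X$ be finitely generated with zero socle, and let $Y$ be the intersection of the kernels of all maps $X\to J$. Then $\Hom_R(Y,J)=0$ by the injectivity of $J$. So $Y$ is artinian by (b), and therefore zero. Hence $X$ embeds in a direct power of $J$.

(c)${}\Rightarrow{}$(a) follows from (13).
\end{proof}

We can now assemble the theorem announced in the Introduction.

\begin{theorem}\label{main}
Let $R$ be a right and left noetherian ring and $n\ge0$. The following conditions are equivalent:

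$(i)$ $\cF_n=\cP_n$.

$(ii)$ Countably generated modules in $\cF_n$ belong to $\cP_n$.

$(iii)$ The $n$-th cosyzygies of right $R$-modules belong to $\cF_n^\perp$.

$(iv)$ Flat $n$-th syzygies of right $R$-modules are Mittag-Leffler.

$(v)$ Every descending chain of finitely generated left $R$-modules with zero intersection has an $n$-null term.

\noindent They imply the first, and follow from the second, of the conditions:

$(vi)$ $I^n(N)$ has essential socle for every left $R$-module $N$ of injective dimension~$n$.

$(vii)$ Finitely generated left $R$-modules with zero socle are $n$-null.

\noindent If $R$ is left fully bounded, all seven conditions are equivalent, and they hold if and only if $R/P$ is $n$-null for every non-maximal prime ideal $P$. If $\wed I^i({}_RR)<n$ for all $i<n$, all seven conditions are equivalent, and they hold if and only if finitely generated left $R$-modules of grade $\ge n$ are artinian.
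\end{theorem}

\begin{proof}
$(i)\Leftrightarrow(ii)\Leftrightarrow(iv)$ follows from Theorem~\ref{test} and Lemma~\ref{ML}.

$(i)\Leftrightarrow(iii)$ If $N'$ is an $n$-th cosyzygy of $N$, then $\Ext_R^1(M,N')\cong\Ext_R^{n+1}(M,N)$.

$(i)\Leftrightarrow(v)$ By (12), condition $(v)$ holds if and only if all descending chains of finitely generated left modules are $n$-stationary. Apply Theorem~\ref{chain}.

$(i)\Rightarrow(vi)$ Let $U$ be finitely generated and uniform with zero socle. Its nonzero submodules form a decreasing family with zero intersection. This family is $n$-stationary by Theorem~\ref{chain}, so one of its members is $n$-null by (12). Now use (13).

$(vii)\Rightarrow(v)$ Let $X_0\supseteq X_1\supseteq\cdots$ have zero intersection. The socle of $X_0$ has finite length, so it meets some $X_j$ trivially. This $X_j$ has zero socle, hence is $n$-null.

The last two assertions follow from Propositions~\ref{fbn} and~\ref{aus}, each of which gives $(vi)\Rightarrow(vii)$.
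\end{proof}

\begin{corollary}\label{algebra}
Let $R\ne0$ be finitely generated as a module over a central noetherian subring $Z$. For a prime ideal $\mathfrak p$ of $Z$, let $m(\mathfrak p)$ be the right finitistic weak dimension of $R_{\mathfrak p}$. Then $\cF_n=\cP_n$ if and only if $m(\mathfrak p)<n$ for every non-maximal $\mathfrak p$. Moreover,
$$\Fdim(R_R)=\sup_{\mathfrak p}\,\bigl(m(\mathfrak p)+\varepsilon(\mathfrak p)\bigr),$$
where $\varepsilon(\mathfrak p)=0$ if $\mathfrak p$ is maximal and $\varepsilon(\mathfrak p)=1$ otherwise.
\end{corollary}

\begin{proof}
The ring $R$ is fully bounded, so we may use condition $(vii)$. A finitely generated left module $X$ has zero socle if and only if none of its associated primes in $Z$ is maximal.

Suppose that $m(\mathfrak p)<n$ for all non-maximal $\mathfrak p$. Let $M\in\cF_n$, and let $X$ be finitely generated with zero socle. Then $X$ embeds in the direct sum of the $X_{\mathfrak p}$, with $\mathfrak p$ associated to $X$, and $T_M(X_{\mathfrak p})\cong\Tor_n^{R_{\mathfrak p}}(M_{\mathfrak p},X_{\mathfrak p})=0$. Hence $X$ is $n$-null.

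Conversely, let $m(\mathfrak p)\ge n$ for a non-maximal $\mathfrak p$. There is a nonzero right $R_{\mathfrak p}$-module $M$ of weak dimension exactly $n$, and it has the same weak dimension over $R$. Choose a finitely generated left $R$-module $X$ with $T_M(X)\ne0$. The image $X'$ of $X$ in $X_{\mathfrak p}$ has zero socle, and $T_M(X')\cong T_M(X_{\mathfrak p})\cong T_M(X)\ne0$. So $(vii)$ fails.

Finally, weak dimension can be computed locally, so that $\wFdim(R_R)=\sup_{\mathfrak p}m(\mathfrak p)$. The formula now follows from Corollary~\ref{findim}.
\end{proof}

If $R=Z$ is commutative, then $m(\mathfrak p)$ is at most the height of $\mathfrak p$ by a theorem of Auslander and Buchsbaum \cite{AB}. Thus Corollary~\ref{algebra} contains the inequality $\Fdim R\le\dim R$ of Raynaud and Gruson \cite{RG}. We close with a noncommutative domain for which $\cF_n=\cP_n$ holds below the global dimension.

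\begin{example}
Let $R$ be the enveloping algebra of $\mathfrak{sl}_2(\mathbb C)$. It has global dimension~$3$ and satisfies the Auslander condition, and a finitely generated module $X\ne0$ has grade $3-\GK X$; see \cite[Chapter~2]{Bjork} and \cite{Lev}. We show that $\cF_2=\cP_2$. By Theorem~\ref{main}, we have to prove that a finitely generated left module $X$ with $\GK X\le1$ is artinian. For these modules, the linear coefficient of the Hilbert polynomial is an additive function with values in the natural numbers, and it vanishes exactly on the finite-dimensional ones.

Let $\Omega$ be the Casimir element, and let $X'$ be the quotient of $X$ by its $\mathbb C[\Omega]$-torsion submodule. By additivity, $X'/(\Omega-c)X'$ is finite-dimensional for every $c\in\mathbb C$. It is therefore zero unless $c$ is one of the countably many values of $\Omega$ on finite-dimensional simple modules. If $0\ne x\in X'$, the elements $(\Omega-c)^{-1}x$ for the remaining $c$ are linearly independent, whereas $X'$ has countable dimension. So $X'=0$, and $X$ is annihilated by a nonzero polynomial $p(\Omega)$.

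Only finitely many finite-dimensional simple modules are annihilated by $p(\Omega)$, and finite-dimensional modules are semisimple. Hence there is an ideal $A$ of finite codimension in $R$ that annihilates all finite-dimensional subquotients of $X$. Given a descending chain $(X_j)$ in $X$, by additivity there is an index $k$ such that $X_k/X_j$ is finite-dimensional for all $j\ge k$. Then $AX_k\subseteq X_j$ for all $j\ge k$. As $X_k/AX_k$ is finite-dimensional, the chain stops.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} M. Auslander and D. A. Buchsbaum, {\em Homological dimension in noetherian rings. II}, Trans. Amer. Math. Soc. {\bf 88} (1958), 194--206.

\bibitem{Bass} H. Bass, {\em Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. {\bf 95} (1960), 466--488.

\bibitem{Bass2} H. Bass, {\em Injective dimension in Noetherian rings}, Trans. Amer. Math. Soc. {\bf 102} (1962), 18--29.

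\bibitem{BS} S. Bazzoni and L. Salce, {\em Strongly flat covers}, J. London Math. Soc. (2) {\bf 66} (2002), 276--294.

\bibitem{Bjork} J.-E. Bj\"ork, ``Rings of Differential Operators'', North-Holland, Amsterdam, 1979.

\bibitem{Chase} S. U. Chase, {\em Direct products of modules}, Trans. Amer. Math. Soc. {\bf 97} (1960), 457--473.

\bibitem{FN} A. Facchini and Z. Nazemian, {\em Equivalence of some homological conditions for ring epimorphisms}, J. Pure Appl. Algebra {\bf 223} (2019), 1440--1455; arXiv:1710.00097.

\bibitem{FGR} R. M. Fossum, P. A. Griffith and I. Reiten, ``Trivial Extensions of Abelian Categories'', Lecture Notes in Math. {\bf 456}, Springer, Berlin, 1975.

\bibitem{FO} L. Fuchs and B. Olberding, {\em De-noetherizing Cohen-Macaulay rings}, arXiv:1712.01753.

\bibitem{FS} L. Fuchs and L. Salce, {\em Almost perfect commutative rings}, J. Pure Appl. Algebra {\bf 222} (2018), 4223--4238.

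\bibitem{GT} R. G\"obel and J. Trlifaj, ``Approximations and Endomorphism Algebras of Modules'', 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., ``An Introduction to Noncommutative Noetherian Rings'', 2nd ed., Cambridge Univ. Press, Cambridge, 2004.

\bibitem{GJ} L. Gruson and C. U. Jensen, {\em Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, in Lecture Notes in Math. {\bf 867}, Springer, Berlin, 1981, 234--294.

\bibitem{HS} B. Huisgen-Zimmermann and S. O. Smal\o, {\em A homological bridge between finite and infinite dimensional representations of algebras}, Algebr. Represent. Theory {\bf 1} (1998), 169--188.

\bibitem{Jat} A. V. Jategaonkar, {\em A counter-example in ring theory and homological algebra}, J. Algebra {\bf 12} (1969), 418--440.

\bibitem{Jensen} C. U. Jensen, {\em On the vanishing of $\varprojlim^{(i)}$}, J. Algebra {\bf 15} (1970), 151--166.

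\bibitem{Jor} P. J\o rgensen, {\em Finite flat and projective dimension}, Comm. Algebra {\bf 33} (2005), 2275--2279.

\bibitem{Lev} T. Levasseur, {\em Some properties of non-commutative regular graded rings}, Glasgow Math. J. {\bf 34} (1992), 277--300.

\bibitem{OR} J. Ohm and D. E. Rush, {\em Content modules and algebras}, Math. Scand. {\bf 31} (1972), 49--68.

\bibitem{Os} B. L. Osofsky, {\em Homological dimension and the continuum hypothesis}, Trans. Amer. Math. Soc. {\bf 132} (1968), 217--230.

\bibitem{RG} M. Raynaud and L. Gruson, {\em Crit\`eres de platitude et de projectivit\'e}, Invent. Math. {\bf 13} (1971), 1--89.

\end{thebibliography}

\end{document}
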